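\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cQ}{{\cal Q}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\begin{center}
{\Large {\bf JET-MEDIUM PHOTONS AND QUARK QUENCHING}}\\
\vspace{.2cm}
{\Large {\bf IN HEAVY ION COLLISIONS AT LHC}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\centerline{\bf Abstract}
\noindent
We show that, in the kinetic description of energy loss with massless partons
and fixed coupling, the photons radiated by jets in the plasma are determined
by the quenching of the parton spectra. For radiation in a thick medium the
relation is exact and contains no medium parameter. For a finite medium with
any density profile we derive two-sided bounds on the moments of the photon
spectrum and an upper bound at each transverse momentum. Consequences for
single spectra and photon-photon correlations are discussed.

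\centerline{\rule{10cm}{.4pt}}
\vspace{.4cm}

A fast quark crossing the quark-gluon plasma loses energy, and the collisions
responsible for this loss also make it radiate photons. The first effect
depletes the photon spectrum at large $p_T$ and the second one fills it. Each
depends on the density, size and expansion of the medium, none of which is
known accurately. In the following I show that these unknowns largely drop out
when the photon yield is expressed in terms of the quarks missing from the
spectrum. I treat single spectra first and correlations afterwards.

Two mechanisms produce such {\em jet-medium} photons. In {\em induced
bremsstrahlung}~\cite{zakharov} the quark radiates as it rescatters. In {\em
jet conversion}~\cite{fries} it turns into a photon in a collision with a
thermal parton. Reviewing the prospects for LHC, Aurenche~\cite{aurenche}
expected a large model dependence for conversion, since the history of the
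quark in the medium must be followed. He also pointed out that induced emission
and energy loss roughly compensate in the model of ref.~\cite{zakharov}. Since
then the coupled evolution of partons and photons has been solved numerically
in increasingly realistic media~\cite{turbide,qin,renk,yazdi}. In
ref.~\cite{yazdi} jet-medium photons make up about 30\% of the direct photons
near 7~GeV at LHC, and two energy loss models which agree on hadron suppression
differ by up to 40\% on conversion photons. Recent work refines the emission
rates~\cite{kumar,monnai}. In all these studies the yield is obtained for a
chosen medium. I know of no earlier relation between yield and quenching which
holds for every medium history. Such relations are derived here.

We use the rate equations of refs.~\cite{jeon,caron}. Let $f_i(E,t)=dN_i/dE$
be the spectrum of hard partons along a given trajectory, with $E=p_T$ at
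central rapidity. The index $i$ stands for a gluon $G$ or for a quark or
antiquark $q$ of one of three flavours, whose mean squared charge is $2/9$. With
$\xi=1-x$ and $u=x\xi$, the equations state that for any weights $w_i(E)$
\begin{equation}
\frac{d}{dt}\sum_i\int\! dE\, w_i f_i=\sum_{i\to jk}\int\! dE\, f_i
\int_0^1\! dx\,\Gamma_{i\to jk}\,\big[w_j(xE)+w_k(\xi E)-w_i(E)\big],
\label{kinetic}
\end{equation}
to which two-body collisions are added below. Photons are treated to first
order in $\alpha$ and escape freely. With $P(x)=(1+\xi^2)/x$, $C_F=4/3$ and
$C_A=3$ the rates are
\begin{align}
\Gamma_{q\to\gamma q}&=\frac{\alpha e_q^2}{\pi}P(x)\,\Phi_\gamma, &
\Gamma_{G\to GG}&=\frac{\alpha_s}{\pi}\,\frac{3(1-u)^2}{u}\,\Phi_G,\nonumber\\
\Gamma_{q\to Gq}&=\frac{\alpha_sC_F}{\pi}P(x)\,\Phi_q, &
\Gamma_{G\to q\bar q}&=\frac{\alpha_s}{\pi}\,\frac32(1-2u)\,\Phi_{q\bar q}.
\label{rates}
\end{align}
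The medium enters through the functions $\Phi(x,E,t)$, for which we consider
the two standard approximations. We keep the full $x$ dependence and the finite
size effects. Splittings are collinear and independent, $\alpha_s$ is fixed and
the thermal masses of the hard partons are neglected.

In the {\em multiple soft scattering} approximation~\cite{bdmps} each $\Phi_c$
is a value $\phi(t,\nu_c)$ of one function, with
\begin{equation}
2E\nu_\gamma=\frac{C_Fx}{\xi},\quad
2E\nu_q=\frac{C_A}{x}+\frac{C_Fx}{\xi},\quad
2E\nu_G=\frac{C_A}{u}-C_A,\quad
2E\nu_{q\bar q}=\frac{C_F}{u}-C_A .
\label{nu}
\end{equation}
Let $C_R\hat q(t)\ge0$ be the transport coefficient along the trajectory. Its
profile is arbitrary, provided $t\hat q(t)$ is integrable. Arnold's formula
(eq.~(3.20) of ref.~\cite{arnold}), differentiated with respect to the length
of the medium as in ref.~\cite{caron}, gives
\begin{equation}
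\phi(t,\nu)=\frac{d}{dt}\ln|S'(t)|,\qquad
S''=i\nu\hat q\,S,\quad S(0)=0,\quad S'(0)=1 .
\end{equation}
We need only two properties of this function:
\begin{equation}
\phi\ge0 \mbox{ is non-decreasing in }\nu,\qquad
\phi/\nu^2 \mbox{ is non-increasing in }\nu .
\label{mono}
\end{equation}
They follow from a representation familiar in the theory of the vibrating
string~\cite{krein}. The function $U(t')=S(t')/S'(t)$ obeys
$U(t')=t'-i\nu\int_0^t dt''\min(t',t'')\,\hat q(t'')U(t'')$. Let $\cT$ be the
positive operator on $L^2(0,t)$ with kernel
$\sqrt{\hat q(t')}\min(t',t'')\sqrt{\hat q(t'')}$, and let
$e(t')=t'\sqrt{\hat q(t')}$. Then $\sqrt{\hat q}\,U=(1+i\nu\cT)^{-1}e$ and
$U(t)=t-i\nu\langle e,(1+i\nu\cT)^{-1}e\rangle$, so that
\begin{equation}
\phi=-\nu\hat q(t)\,{\rm Im}\,U(t)
=\hat q(t)\,\Big\langle e,\frac{\nu^2}{1+\nu^2\cT^2}\,e\Big\rangle .
\end{equation}
Every eigenmode of $\cT$ satisfies (\ref{mono}), and so does their sum.

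In the {\em single scattering} approximation~\cite{glv} we start from eq.~(8)
of ref.~\cite{caron} at zero mass. The azimuthal average of
$1-{\bf p}\cdot({\bf p}-{\bf q})/({\bf p}-{\bf q})^2$ is
$\theta(|{\bf q}|-|{\bf p}|)$, and the rates reduce to
\begin{align}
\Phi_\gamma&=\tfrac43\psi_x, &
\Phi_G&=\tfrac32(\psi_1+\psi_x+\psi_\xi),\nonumber\\
\Phi_q&=\tfrac32(\psi_1+\psi_\xi)-\tfrac16\psi_x, &
\Phi_{q\bar q}&=\tfrac32(\psi_x+\psi_\xi)-\tfrac16\psi_1,
\label{single}
\end{align}
where $\psi_s=\psi(t,s^2/2uE)$ and
\begin{equation}
\psi(t,\nu)=\int\frac{d^2{\bf q}}{(2\pi)^2}\,C({\bf q},t)\,
{\rm Cin}(\nu{\bf q}^2t),\qquad
{\rm Cin}(v)=\int_0^v dv'\,\frac{1-\cos v'}{v'} .
\end{equation}
The collision kernel $C\ge0$ is arbitrary. The function $\psi$ also satisfies
(\ref{mono}). The first property is evident. The second amounts to
$2\,{\rm Cin}(v)\ge1-\cos v$. For $v\le\pi$ the difference of the two sides has
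the derivative $2\sin\frac v2\,(\frac2v\sin\frac v2-\cos\frac v2)\ge0$, and
beyond $\pi$ the left side exceeds 2. It follows that
$\psi_x+\psi_\xi\ge(x^4+\xi^4)\psi_1\ge\psi_1/8$. In both approximations,
therefore, all rates are non-negative and $\Phi_{q\bar q}\le\Phi_G$.

{\em Two-body collisions} are included at leading logarithmic accuracy. They
give conversions and a continuous energy loss
$\epsilon_i=-dE/dt$~\cite{fries,martini,bjorken}:
\begin{equation}
\Gamma_{q\to\gamma}=\frac{\alpha e_q^2m^2\ell}{4E},\quad
\Gamma_{q\to G}=\frac{\alpha_sC_Fm^2\ell}{4E},\quad
\Gamma_{G\to q}=\frac94\Gamma_{q\to G},\quad
\epsilon_i=\frac{\alpha_sC_im_D^2\ell}{4}.
\label{twobody}
\end{equation}
Here $\Gamma_{G\to q}$ is summed over quarks and antiquarks, and
$\ell\simeq\ln(E/g^2T)$ is a common positive logarithm. The screening scales
$m^2=g^2T^2/3$ and $m_D^2=3g^2T^2/2$ have the ratio $2/9$ at any temperature.

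We can now state the first result. For a weight $w(E)$ define
\begin{equation}
\cQ=\sum_q e_q^2\int dE\,w f_q,\qquad
\cM=\sum_{i=q,G}\int dE\,w f_i,\qquad
\kappa=\frac{\alpha}{\alpha_sC_F},
\end{equation}
and let $\Delta$ denote the value before the medium minus the value after it.
{\em For $w=E^N$ with $N=4,5,6,7$, any initial spectra with finite moments and
any medium history, the jet-medium photons satisfy}
\begin{equation}
\frac{c_-}{N}\,\kappa\,\Delta\cQ\;\le\;\int dp\,p^N\frac{dN_\gamma}{dp}\;\le\;
\frac{c_+}{N}\,\kappa\Big(\Delta\cQ+\frac{\Delta\cM}{9N}\Big).
\label{main}
\end{equation}
The constants are given in table~\ref{table1} and hold with or without two-body
collisions. Since (\ref{main}) is linear in the spectra, it survives the average
over production points, directions and events. These values of $N$ are the
relevant ones because a spectrum falling as $E^{-n}$ selects the moment $N=n-1$
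of a fragmentation function, and $n$ is about 5 to 8 at LHC and RHIC. The term
in $\Delta\cM$ accounts for quarks created by hard gluons. For $N=5$ and equally
abundant flavours it is 10\% of $\Delta\cQ$ if the gluon depletion is negligible,
and 40\% if it is three times that of quarks.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lc|cccc}
 & $N$ & 4 & 5 & 6 & 7\\ \hline
multiple soft scattering & $c_-$ & 0.150 & 0.148 & 0.146 & 0.144\\
 & $c_+$ & 0.352 & 0.311 & 0.300 & 0.300\\ \hline
single scattering & $c_-$ & 0.111 & 0.107 & 0.104 & 0.101\\
 & $c_+$ & 0.236 & 0.236 & 0.236 & 0.236\\ \hline
two-body collisions alone & $c_\pm$ & 4/19 & 10/47 & 3/14 & 14/65\\ \hline
integrals of eq.~(\ref{HK}) & $H_1$ & 0.2667 & 0.2095 & 0.1726 & 0.1468\\
 & $K_1$ & 3.0333 & 3.3762 & 3.6679 & 3.9218
\end{tabular}
\end{center}
\caption{The constants of eq.~(\ref{main}), from the closed forms
(\ref{ctwo}), (\ref{csoft}) and (\ref{csingle}). Bounds are rounded outwards.}
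\label{table1}
\end{table}

The derivation rests on a balance between emission and loss. A quark of energy
$E$ feeds the photon moment at the rate $(\alpha e_q^2/\pi)E^Na$, and its own
weight $E^N$ decreases at the rate $(\alpha_sC_F/\pi)E^Nb$. For the radiative
processes
\begin{equation}
a=\int_0^1dx\,x^NP(x)\,\Phi_\gamma,\qquad
b=\int_0^1dx\,(1-\xi^N)P(x)\,\Phi_q .
\label{ab}
\end{equation}
Weighted by $e_q^2f_q$ and integrated over energy and time, the loss equals
$\Delta\cQ+F$, where $F\ge0$ is the total amount added to $\cQ$ by gluons. If
\begin{equation}
c_-\le Na/b\le c_+
\label{local}
\end{equation}
at all $E$ and $t$, the photon moment therefore lies between the two values
$c_\pm\kappa(\Delta\cQ+F)/N$. It remains to bound $F$, and to prove
(\ref{local}) for each mechanism.

To bound $F$, note that the weight $E^N$ satisfies
\begin{equation}
w(E)-w(xE)-w(\xi E)\ge Nu\,\big[w(xE)+w(\xi E)\big],\qquad Ew'\ge Nw .
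\label{weight}
\end{equation}
The first inequality follows from the binomial expansion of $(x+\xi)^N$. Thus no
process increases $\cM$. Since $(1-u)^2\ge1-2u$ and $\Phi_G\ge\Phi_{q\bar q}$,
the splitting $G\to GG$ lowers $\cM$ at least $2N$ times faster than
$G\to q\bar q$ creates quark weight. The same is true of the two-body terms,
because $\Gamma_{G\to q}w=\frac29\epsilon_Gw/E\le\epsilon_Gw'/2N$. Including the
mean squared charge we obtain
\begin{equation}
0\le F\le\Delta\cM/9N .
\label{feed}
\end{equation}

For two-body collisions, (\ref{twobody}) gives
$\kappa e_q^2\,a/b=\Gamma_{q\to\gamma}/(N\epsilon_q/E+\Gamma_{q\to G})$, that is
\begin{equation}
\frac{Na}{b}=\frac{Nm^2}{Nm_D^2+m^2}=\frac{2N}{9N+2}.
\label{ctwo}
\end{equation}
This value lies inside both radiative intervals of table~\ref{table1}. As $a$
and $b$ are additive, adding two-body collisions does not widen them.

For the radiative mechanisms we introduce
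\begin{equation}
h(y)=(1-y)^{N-1}(1+y^2),\qquad
k(x)=(1-\xi^N)P(x)=(1+\xi^2)\sum_{j=0}^{N-1}\xi^j,
\end{equation}
so that $x^NP(x)=h(\xi)$. The function $k$ is convex and decreases from $2N$ to
1. Let $H(y)$ and $K(y)$ be the integrals of $h$ and $k$ from 0 to $y$. At $y=1$
they equal
\begin{equation}
H_1=\frac2N-\frac2{N+1}+\frac1{N+2},\qquad
K_1=\sum_{j=1}^N\Big(\frac1j+\frac1{j+2}\Big).
\label{HK}
\end{equation}
The increasing concave function $\bar H(y)=[1-(1-y)^N]/N$ obeys
\begin{equation}
\bar H\le H\le(1+y^2)\bar H,\qquad
\min(1,y/y_0)\le\bar H(y)/\bar H(y_0)\quad(0<y_0\le1).
\label{chord}
\end{equation}
Now $a$ and $b$ are linear in $\phi$ (or $\psi$), and by (\ref{mono}) this
function is a positive superposition of steps $\theta(\nu-\nu_0)$. It is
therefore enough to prove (\ref{local}) for a single step, and the medium is
reduced to the one number $\nu_0$.

We begin with multiple soft scattering, and set $y=C_F/(C_F+2E\nu_0)$. From
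(\ref{nu}) a step gives
\begin{equation}
a=H(y),\qquad b=\int_{Y(x)<y}dx\,k(x),\qquad Y(x)=\frac{4x(1-x)}{9-5x}.
\label{stepsoft}
\end{equation}
The function $Y$ has a single maximum, $Y(3/5)=4/25$. For $y\ge4/25$ we have
$b=K_1$ and $a/b\le H_1/K_1$. For $y<4/25$ we use $Y(x)\le x/2$, together with
$(1-\xi^N)/x\ge N(1-x/2)^{N-1}$, which is Jensen's inequality. This gives
\begin{equation}
b\ge K(2y)\ge2N\int_0^ydy'\,[1+(1-2y')^2](1-y')^{N-1}
\ge2N\Big(2-2y+\frac43y^2\Big)\bar H(y).
\end{equation}
The last step is Chebyshev's inequality for two decreasing functions. The last
parenthesis is at least 1.714 and $1+y^2\le1.0256$, so that $Na/b<3/10$.

For the lower bound, take again $y<4/25$. The domain in (\ref{stepsoft})
consists of two intervals $x<x_1$ and $\xi<\xi_2$, with $x_1<3/5$ and
$\xi_2<2/5$. On $[0,3/5]$ the function $K(x)/x$ is convex and
$9NY(x)/2x$ is concave. They coincide at $x=0$. At $x=3/5$ the first is the
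smaller, because $K(3/5)\le K_1-2/5\le18N/25$. Hence the first interval
contributes $K(x_1)\le9Ny/2$. On the second interval, both the mean of $k$ and
the ratio $\xi_2/y=(4+5\xi_2)/(4-4\xi_2)$ increase with $\xi_2$. Its contribution
is therefore at most
\begin{equation}
\frac{25y}4\int_0^{2/5}d\xi\,\frac{1+\xi^2}{1-\xi}
=\frac{25y}4\Big(2\ln\frac53-\frac{12}{25}\Big)<\frac{7y}2 .
\end{equation}
Thus $b\le K_1\min(1,y/y_0)$ for all $y$, with $y_0=2K_1/(9N+7)<4/25$. Using
(\ref{chord}) we arrive at
\begin{equation}
c_-=\frac{1-(1-y_0)^N}{K_1},\qquad
c_+=\max\Big(\frac{NH_1}{K_1},\frac3{10}\Big).
\label{csoft}
\end{equation}

We turn to single scattering, and set $y=1/(1+2E\nu_0)$. From (\ref{single}) a
step gives $a=\frac43H(y)$ and
\begin{equation}
b=\frac32\big[K(y)+J(y)\big]-\frac16\int_{1-y}^1dx\,k,\qquad
J(y)=\int_{u<y/(1-y)}dx\,k .
\label{stepsingle}
\end{equation}
The ratio $k(x)/h(x)=\frac{1+\xi^2}{1+x^2}\sum_{j=0}^{N-1}\xi^{-j}$ increases
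with $x$, since its logarithmic derivative is at least
$(N-1)/(2\xi)-1-2x$, which is positive for $N\ge4$. Therefore
\begin{equation}
2N\le K(y)/H(y)\le K_1/H_1 .
\label{KH}
\end{equation}
We have $J\ge K$, and the subtracted integral is at most $K$ because $k$
decreases. So $b\ge\frac{17}6K$ and $Na/b\le4/17$.

For the lower bound, note that $J=K_1$ when $y\ge1/5$. For smaller $y$, let
$x<1/2$ solve $x(1-x)=y/(1-y)$. Then $J/x$ is the mean of $k(x')+k(1-x')$ over
$[0,x]$, which is a convex function of $x$. It equals $2N+1\le4K_1$ at $x=0$ and
$2K_1$ at $x=1/2$, so it stays below $4K_1(1-x)$. Hence
$J\le4K_1y/(1-y)\le5K_1y$. We drop the negative term in $b$ and use
(\ref{chord}) and (\ref{KH}) to obtain
\begin{equation}
c_-=\frac{8N}{9K_1}\Big[\frac1{H_1}+\frac1{\bar H(1/5)}\Big]^{-1},\qquad
c_+=\frac4{17}.
\label{csingle}
\end{equation}
This completes the proof of (\ref{main}).

It is instructive to let $y\to0$, which describes a quark whose energy is large
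compared to the scale set by the medium. Eqs.~(\ref{stepsoft}) and
(\ref{stepsingle}) then both give $Na/b=2N/(9N+2)$, the same value as
(\ref{ctwo}). The agreement with conversion arises because
$C_F/2C_A=m^2/m_D^2$ for three colours and three flavours. In this limit the
three mechanisms produce the same number of photons for a given quenching.

The second result concerns the spectrum at a fixed transverse momentum $p$.
{\em With the weight $w=(E/p)^2\,\theta(E-p)$, for all the mechanisms above and
any medium history,}
\begin{equation}
p\,\frac{dN_\gamma}{dp}\le\frac\kappa2\Big(\Delta\cQ+\frac{\Delta\cM}{18}\Big).
\label{ceiling}
\end{equation}
This weight satisfies (\ref{weight}) with $N=2$, so (\ref{feed}) applies and we
need only compare emission with loss. Conversion contributes
$p\Gamma_{q\to\gamma}f_q(p)=\frac29\kappa e_q^2\epsilon_qf_q(p)$ to the left side
per unit time. The flux $\epsilon_qf_q(p)$ through the step of $w$ is part of the
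loss, so this term obeys the bound. For radiation by a quark of energy $E>p$, put
$z=p/E$ and $y=1-z$. The inequality to be shown is
\begin{equation}
L\equiv\int_0^1dx\,P(x)\,\big[1-\xi^2\theta(y-x)\big]\,
\frac{\Phi_q(x)}{\Phi_\gamma(z)}\;\ge\;2z^2(1+y^2).
\label{L}
\end{equation}
Its right side is at most $2-4y+4y^2\le2$.

For multiple soft scattering and $y\ge4/25$ one has $\Phi_q\ge\Phi_\gamma$ for
all $x$, so that $L\ge\int dx\,(1+\xi^2)(1+\xi)=25/12$. For $y<4/25$,
(\ref{nu}) and (\ref{mono}) give $\Phi_q/\Phi_\gamma\ge\min[1,(9y/4x)^2]$. The
region $x<y$ contributes at least $3y$. With $1+\xi^2\ge2\xi$ in the region
$x>y$,
\begin{equation}
L\ge3y+2\ln\frac94-\frac{5y}2+\Big(1-\frac{9y}4\Big)^2>2.6-4y+5y^2 ,
\end{equation}
which proves (\ref{L}). For single scattering, $\Phi_q\ge\frac{17}6\psi_\xi$.
With $v=\xi/x$ and $v_0=z/y$, (\ref{mono}) gives
$\Phi_q/\Phi_\gamma\ge\frac{17}8\min(1,v^2/v_0^2)$, and so
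\begin{equation}
\frac8{17}L\ge\int_0^ydx\,(1+\xi^2)(1+\xi)
+\frac1{v_0^2}\int_0^{v_0}dv\,v\,\xi(1+\xi^2).
\end{equation}
The first integrand is at least $4-6x$, so the first term is at least $4y-3y^2$.
In the second, $\xi(1+\xi^2)\ge2-4x$ and $xv=\xi\le z$, so it is at least
$1-4y$. For $y\le2/5$ the sum is at least $1-3y^2\ge1-2y+2y^2$. For $y\ge2/5$ the
first term alone exceeds 1. This proves (\ref{ceiling}).

If the initial spectra fall at least as fast as $E^{-n}$ above $p$, with $n>3$,
we may drop the outgoing partons from (\ref{ceiling}) and find
\begin{equation}
\frac{dN_\gamma}{dp}\le\frac{\kappa}{2(n-3)}
\Big[\sum_qe_q^2f_q^{\rm in}(p)+\frac1{18}\sum_if_i^{\rm in}(p)\Big].
\end{equation}
The prefactor is about $3\times10^{-3}$ for $n=6$ and $\alpha_s=0.3$. No increase
in the density or lifetime of the plasma can push the yield above this value,
because the quarks are removed as they radiate.

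The third result is an equality. It applies to radiative processes in a thick
medium, which varies slowly over a formation time. There
$\phi=\sqrt{\nu\hat q(t)/2}$~\cite{arnold}, and each rate is
$\sqrt{\hat q(t)/E}$ times a function of $x$. This is the regime of the
medium-induced cascade, whose scaling properties are well
known~\cite{cascade}. {\em In this regime there are functions $D_i(z)\ge0$,
independent of the medium, such that}
\begin{equation}
\frac{dN_\gamma}{dp}=\sum_i\int_p^\infty\frac{dE}{E}\,D_i\Big(\frac pE\Big)
\big[f_i^{\rm in}(E)-f_i^{\rm out}(E)\big].
\label{exact}
\end{equation}
To see this, use the variable $\tau=\int dt\sqrt{\hat q}$. Eq.~(\ref{kinetic}) is
then the same for all media, which differ only in the value of $\tau$ at the
exit. Let $D_i(p/E)/E$ be the photon spectrum emitted up to $\tau=\infty$ by a
parton $i$ of energy $E$ and its descendants. It is finite by (\ref{ceiling}).
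The function $D_i$ depends only on $p/E$, since a change of $E$ is absorbed by
rescaling $\tau$. Now continue the evolution beyond the exit. The total
emission is given by $D_i$ acting on $f_i^{\rm in}$, and the emission after the
exit by $D_i$ acting on $f_i^{\rm out}$. The difference is (\ref{exact}).

The moments $d_i=\int dz\,z^ND_i$ can be found for any real $N>2$. By
(\ref{exact}), the sum of the photon moment and of $\sum_id_i\int dE\,E^Nf_i$ is
constant in time. Eq.~(\ref{kinetic}) then requires
$bd_q=\kappa e_q^2a+b'd_G$ and $d_G=\eta\bar d$, where $\bar d$ is the flavour
average of $d_q$ and
\begin{equation}
b'=\int dx\,x^NP\,\Phi_q,\qquad
\eta=\frac{\int dx\,\Gamma_{G\to q\bar q}\,(x^N+\xi^N)}
{\int dx\,[\Gamma_{G\to GG}(1-x^N-\xi^N)+\Gamma_{G\to q\bar q}]}.
\end{equation}
The solution is
\begin{equation}
d_G=\frac29\,\frac{\kappa\eta a}{b-\eta b'},\qquad
d_q=\kappa e_q^2\,\frac ab+\frac{b'}{b}\,d_G .
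\end{equation}
Both $\hat q$ and $E$ cancel in these ratios. In particular, in terms of
Euler's beta function,
\begin{equation}
\frac ab=\frac{\sqrt{C_F}\,\big[B(N+\frac12,\frac12)+B(N+\frac12,\frac52)\big]}
{\int_0^1dx\,k(x)\sqrt{C_A/x+C_Fx/\xi}} .
\label{thick}
\end{equation}
For $N=5$ the numerator is 0.909. The square root lies between $\sqrt{3/x}$ and
$\sqrt{3/u}$, which places the denominator between 17.9 and 21.2. Hence
$0.214<Na/b<0.254$.

For spectra proportional to $E^{-n}$, suppressed by factors $R_i$ which are
constant above $p$, eq.~(\ref{exact}) becomes
$dN_\gamma/dp=\sum_id_i(1-R_i)f_i^{\rm in}(p)$ with $N=n-1$. It holds
separately at each azimuth. If the partons have a common mean suppression $R$
and elliptic anisotropy $v_2$, the jet-medium photons therefore have
$v_2^\gamma=-Rv_2/(1-R)$. The negative sign was found numerically in
ref.~\cite{v2}.

We can now examine the compensation noted in refs.~\cite{zakharov,aurenche}.
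This application is an estimate and needs further assumptions. We keep only the
non-singlet quark channel, let the quark fragment after it leaves the plasma, and
use the asymptotic leading logarithmic fragmentation function~\cite{witten}.
The moment of this function obeys
$2\pi\,\partial d^{\rm vac}/\partial\ln\mu^2
=\alpha e_q^2H_1-\alpha_s(\mu)C_FK_1d^{\rm vac}$. With three-flavour running,
\begin{equation}
d^{\rm vac}=\frac{\alpha e_q^2}{\alpha_s(\mu)C_F}\,\frac{c_{\rm vac}}N,\qquad
c_{\rm vac}=\frac{NH_1}{K_1+27/8}.
\end{equation}
Let $R_N=\cQ^{\rm out}/\cQ^{\rm in}$. For fragmentation and jet-medium photons
taken together, the ratio of the moments with and without the medium is
\begin{equation}
R_N^\gamma=R_N+\chi\,(1-R_N),\qquad
\chi=\frac{\alpha_s(\mu)}{\alpha_s}\,\frac{c}{c_{\rm vac}},\qquad
c_-\le c\le c_+ .
\label{chi}
\end{equation}
Take $N=5$, for which $c_{\rm vac}=0.155$, and the illustrative values
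$\alpha_s(\mu)=0.2$ and $\alpha_s=0.3$. Then $\chi$ lies between 0.63 and 1.34
for multiple soft scattering, between 0.46 and 1.02 for single scattering, and
between 0.9 and 1.1 in a thick medium. Approximate compensation thus requires no
particular density or geometry. In the vacuum as in the medium, a quark radiates
photons until gluon emission has degraded its energy, and the yield is
$\alpha/\alpha_s$ times a number.

The same relations apply to correlations. At leading order a direct trigger
photon fixes the energy $E_0$ of the recoiling quark, and (\ref{main}) with
$f_q^{\rm in}=\delta(E-E_0)$ bounds the moments in $z=p/E_0$ of the jet-medium
photons on the away side. The $z$ distribution of photon pairs has been proposed
as a measure of energy loss, on the basis of calculations which contain the
quenched fragmentation function alone~\cite{aurenche,arleo}. Let
$I_{\gamma\gamma}$ and $I_{\gamma h}$ be the ratios between $AA$ and $pp$
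collisions of the $N$th moment in $z$, for a non-isolated away-side photon and
for a hadron. Under the assumptions leading to (\ref{chi}), $I_{\gamma h}=R_N$
and
\begin{equation}
1-I_{\gamma\gamma}=(1-\chi)\,(1-I_{\gamma h}).
\end{equation}
For $I_{\gamma h}=0.3$ and the values above, energy loss alone would give
$I_{\gamma\gamma}=0.3$, whereas we find at least 0.62 for single scattering and
0.74 for multiple soft scattering. A weak suppression of photon pairs at large
$z$ would therefore not imply a weak energy loss. Measuring both correlations
would determine $\chi$, which is sensitive to the coupling in the plasma.

In conclusion, the yield of jet-medium photons is tied to the quenching of the
partons, whatever the space-time history of the plasma. The relation is exact
for radiation in a thick medium. For a finite medium its coefficient is fixed
within a factor 2.1 to 2.4 in either radiative approximation, up to the gluon
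term of (\ref{main}). These are statements about the rate equations specified
above. They do not cover thermal masses, a running coupling or overlapping
emissions, nor the rates which interpolate between single and multiple soft
scattering. For other rates the balance argument still applies, and reduces the
problem to bounding the ratio (\ref{local}) and the gluon term (\ref{feed}).

\end{document}
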